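\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{Vol}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The Ehrhard--Gr\"unbaum inequality for sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fradelizi, Langharst, Liu, Mar\'in Sola and Tang found the least Gaussian measure that a hyperplane through the Gaussian barycenter can cut from a convex set of measure $t$. We solve the same problem for every affine section through the barycenter. Given the codimension $m$, the measure $t$ of the set and the measure of the section, we determine the least possible measure of one side of the section, and we show that it is attained only by a circular cone times a subspace.

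This yields the optimal constant $c_m(t)$ in Gr\"unbaum's inequality for Gaussian sections, for all $m$ and $t$. It is strictly larger than the constant $e^{-(m+1)}$ given by log-concavity, and as $m\to\infty$ it decreases to a positive limit, which is the Ehrhard--Gr\"unbaum bound itself. The dimension-free part of the result is a case of a general inequality for conditional measures under a concavity assumption.
\end{abstract}

\tableofcontents

{\renewcommand{\thefootnote}{}\footnotetext{Keywords: Gr\"unbaum's inequality, sections, Gaussian barycenter, Ehrhard's inequality, circular cones.}}

\section{Introduction}

A hyperplane through the barycenter $g$ of a convex body $K\subset\R^n$ cannot split its volume too unevenly. Gr\"unbaum \cite{G60} proved that each of the two half-spaces $H^-$ bounded by such a hyperplane satisfies
\[
\frac{\vol_n(K\cap H^-)}{\vol_n(K)}\geq\left(\frac{n}{n+1}\right)^n.
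\]
One may ask the same question for the section of $K$ by a $k$-dimensional affine subspace $E$ through $g$. It is a harder question, since $g$ is usually not the barycenter of $K\cap E$. It was raised by M. Fradelizi, M. Meyer and V. Yaskin \cite{FMY17}, and after the work of M. Stephen and N. Zhang on projections \cite{SZ17} it was answered by S. Myroshnychenko, M. Stephen and N. Zhang \cite{MSZ18}:
\[
\frac{\vol_k(K\cap E\cap H^-)}{\vol_k(K\cap E)}\geq\left(\frac{k}{n+1}\right)^k.
\]
For log-concave functions and $k=1$, M. Meyer, F. Nazarov, D. Ryabogin and V. Yaskin \cite{MNRY18} obtained the sharp constant $e^{-n}$. By taking marginals, this gives $e^{-(m+1)}$ for sections of codimension $m$.

In another direction, M. Fradelizi, D. Langharst, J. Liu, F. Mar\'in Sola and S. Tang \cite{FLLMT} derived sharp Gr\"unbaum-type inequalities from concavity properties of a measure. Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, let $\phi$ and $\Phi$ be the density and the distribution function of $\gamma_1$, and let $I_\gamma=\phi\circ\Phi^{-1}$. Their Ehrhard--Gr\"unbaum inequality \cite[Theorem 1.3]{FLLMT} says that, if $K$ is convex, $t=\gamma_n(K)>0$, and the boundary of $H^-$ contains the Gaussian barycenter of $K$, then
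\begin{equation}\label{eq:EG}
\gamma_n(K\cap H^-)\geq\Phi\left(-\frac{I_\gamma(t)}{t}\right).
\end{equation}
Recent related work includes Gr\"unbaum-type inequalities on RCD spaces \cite{BOS26}, on the sphere \cite{MRTY26} and for entropy \cite{FGR26}, and an Ehrhard-type inequality for Cauchy measures \cite{HTW26}. For Gaussian measures of proper sections, the best bound that we know of is the log-concave one, $e^{-(m+1)}$.

The purpose of this paper is to find the sharp form of \eqref{eq:EG} for sections of every dimension. This is done in Theorem~\ref{t:main}, our main result. We fix the following notation. Let $V\subset\R^n$ be a linear subspace of dimension $k\geq1$ and codimension $m=n-k$, let $P$ be the orthogonal projection onto $V^\perp$, and let $u\in V$ be a unit vector. For a set $K$ with barycenter $g$, with respect to the measure under consideration, put
\[
E=g+V,\qquad H^-=\{x:\langle x-g,u\rangle\leq0\},\qquad K_y=\{v\in V:v+y\in K\}.
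\]
We also write $\pi(x)=(\langle x,u\rangle,Px)\in\R\times V^\perp$. Our first result is a general one.

\begin{thm}\label{t:general}
Let $\mu$ be a probability measure on $\R^n=V\oplus V^\perp$ of the form $d\mu(v+y)=d\mu_y(v)\,d\bar\mu(y)$, where $(\mu_y)$ is a Borel family of probability measures on $V$ with densities. Let $K$ be a Borel set with $t=\mu(K)>0$ whose barycenter $g=\frac1t\int_Kx\,d\mu$ exists, and set
\[
M(r,y)=\mu_y(\{v\in K_y:\langle v,u\rangle\leq r\}).
\]
Let $F:(0,1)\to\R$ be continuous, strictly increasing and integrable. Suppose that there is an open convex set $U\subset\R\times V^\perp$, containing $\pi(x)$ for $\mu$-almost every $x\in K$, on which $0<M<1$ and $F\circ M$ is concave. Then
\begin{equation}\label{eq:general}
M(\pi(g))\geq F^{-1}\left(\frac1t\int_0^tF(r)\,dr\right).
\end{equation}
Equality holds if and only if $\mu_y(K_y)=t$ for $\bar\mu$-almost every $y$, and $F\circ M$ agrees with an affine function at $\pi(x)$ for $\mu$-almost every $x\in K$.
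\end{thm}

The left-hand side of \eqref{eq:general} is the conditional measure of $K\cap E\cap H^-$ in $E$. For $V=\R^n$ this is the inequality of \cite[Theorem 1.1]{FLLMT}, so that bound passes to sections with no loss.

From now on $g$ denotes the Gaussian barycenter. We write $\gamma_V$ for the standard Gaussian measure of $V$, and $\gamma_E$ for its translate by $Pg$. Thus $\gamma_E$ is the probability measure on $E$ with density proportional to $e^{-|x|^2/2}$. We will use Ehrhard's inequality \cite{E83} (see \cite{B03} for Borel sets): for convex sets $A,B\subset\R^k$ with $\gamma_k(A),\gamma_k(B)\in(0,1)$, and $\lambda\in[0,1]$,
\begin{equation}\label{eq:ehrhard}
\Phi^{-1}\big(\gamma_k((1-\lambda)A+\lambda B)\big)\geq(1-\lambda)\Phi^{-1}(\gamma_k(A))+\lambda\Phi^{-1}(\gamma_k(B)).
\end{equation}
Together with Theorem~\ref{t:general} it gives the following, of which \eqref{eq:EG} is the case $E=\R^n$.

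\begin{thm}\label{t:free}
Let $K\subset\R^n$ be convex with $t=\gamma_n(K)\in(0,1)$. Then, whatever the dimension of $E$,
\begin{equation}\label{eq:free}
\gamma_E(K\cap E\cap H^-)\geq\Phi\left(-\frac{I_\gamma(t)}{t}\right).
\end{equation}
Equality holds if and only if the closure of $K$ is $\{x:\langle x,u\rangle\leq\Phi^{-1}(t)\}$.
\end{thm}

Gr\"unbaum's problem for sections asks for the \emph{proportion} of $K\cap E$ that lies in $H^-$. When $m=0$, the least proportion is
\[
c_0(t):=\frac1t\,\Phi\left(-\frac{I_\gamma(t)}{t}\right),
\]
and it is attained by a half-space. When $m\geq1$, half-spaces are no longer extremal. Consider the circular cones
\[
C_{b,\sigma}=\{(r,y)\in\R\times\R^m:r+\sigma|y|\leq b\},\qquad b\in\R,\ \sigma\geq0,
\]
and let $Z$ be a standard Gaussian vector in $\R^m$. For $t\in(0,1)$ and $b\geq\Phi^{-1}(t)$ there is a unique $\sigma=\sigma_m(t,b)\geq0$ such that
\begin{equation}\label{eq:sigma}
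\gamma_{m+1}(C_{b,\sigma})=\E\,\Phi(b-\sigma|Z|)=t.
\end{equation}
The Gaussian barycenter of this cone is $(p_m(t,b),0)$, where
\begin{equation}\label{eq:p}
p_m(t,b)=-\frac1t\,\E\,\phi\big(b-\sigma_m(t,b)|Z|\big).
\end{equation}
We define
\begin{equation}\label{eq:c}
c_m(t)=\min_{b\geq\Phi^{-1}(t)}\frac{\Phi(p_m(t,b))}{\Phi(b)}.
\end{equation}
By Lemma~\ref{l:attained} below, the minimum is attained, and only at cones with $\sigma>0$.

\begin{thm}\label{t:main}
Let $K\subset\R^n$ be convex with $t=\gamma_n(K)\in(0,1)$, and let $E$ have codimension $m\geq1$.
\begin{enumerate}
\item If $\gamma_E(K\cap E)=\Phi(b)<1$, then $b\geq\Phi^{-1}(t)$ and
\begin{equation}\label{eq:profile}
\gamma_E(K\cap E\cap H^-)\geq\Phi(p_m(t,b)).
\end{equation}
Equality holds if and only if the closure of $K$ is
\begin{equation}\label{eq:extremal}
\{x\in\R^n:\langle x,u\rangle+\sigma_m(t,b)\,|Px|\leq b\}.
\end{equation}
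\item In all cases,
\begin{equation}\label{eq:main}
\frac{\gamma_E(K\cap E\cap H^-)}{\gamma_E(K\cap E)}\geq c_m(t).
\end{equation}
Equality holds if and only if the closure of $K$ is the set \eqref{eq:extremal} for some $b$ attaining the minimum in \eqref{eq:c}.
\end{enumerate}
\end{thm}

In particular, $c_m(t)$ is the best constant for every $n$, every $1\leq k<n$ and every $t$. We have no closed form for the one-variable minimum \eqref{eq:c}, and we do not claim that the minimizing $b$ is unique. The next proposition describes how the constants behave.

\begin{prop}\label{p:constants}
For $m\geq1$ and $t\in(0,1)$,
\begin{equation}\label{eq:bounds}
\max\left\{e^{-(m+1)},\ \Phi\left(-\frac{I_\gamma(t)}{t}\right)\right\}<c_m(t)<c_{m-1}(t).
\end{equation}
The function $c_m$ is strictly increasing in $t$, and
\[
\lim_{t\to0}c_m(t)=e^{-(m+1)},\qquad\lim_{t\to1}c_m(t)=\frac12,\qquad\lim_{m\to\infty}c_m(t)=\Phi\left(-\frac{I_\gamma(t)}{t}\right).
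\]
\end{prop}

Thus \eqref{eq:main} improves the log-concave bound for every $t$ and recovers it as $t\to0$. For fixed $t$ the exponential decay in the codimension disappears, and the best dimension-free proportion is exactly $t\,c_0(t)$. For example, if $\gamma_n(K)\geq\frac12$, then each side of every section through the barycenter carries more than $21\%$ of that section, whereas $e^{-(m+1)}<0.14$ for all $m\geq1$.

We comment on the proofs and on their sources. Theorem~\ref{t:general} is the Jensen argument of \cite{FLLMT}, run jointly in the height $r$ and the transversal variable $y$. Concavity of $\Phi^{-1}$ composed with a distribution function has been used before, for instance in \cite{PV18}. For Theorem~\ref{t:main} we first rearrange the fibers, by Ehrhard's symmetrization \cite{E83}, and then compare with a cone. This plan is also that of \cite{MNRY18,MSZ18}. Those papers, however, can translate the barycenter to the origin and work with a translation invariant class of functions. Here $E$ need not contain the origin, and the main task is to show that moving $E$ away from the origin never helps. We do this by attaching a Lagrange multiplier to the barycenter condition and proving that the resulting dual bound decreases with the distance from $E$ to the origin.

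The paper is arranged as follows. Section~\ref{sec:one} contains two one-dimensional lemmas. In Section~\ref{sec:higher} we prove Theorems~\ref{t:general} and~\ref{t:free} and reduce the problem to $\R^{m+1}$. Theorem~\ref{t:main} is proved in Section~\ref{sec:main}, and Proposition~\ref{p:constants} in Section~\ref{sec:constants}.

\section{One dimensional lemmas}\label{sec:one}

Fix $m\geq1$. Integrating the Gaussian density along rays in $\R^{m+1}$ leads to the functions
\[
W_j(s)=\int_0^\infty\rho^{m+j}e^{s\rho-\rho^2/2}\,d\rho,\qquad s\in\R,\ j=0,1,2,3.
\]
Differentiation and integration by parts give
\begin{equation}\label{eq:recursion}
W_j'=W_{j+1},\qquad W_{j+2}=(m+j+1)W_j+sW_{j+1}.
\end{equation}
Set
\[
\psi=\frac{W_0}{W_1},\qquad\omega=-\psi'=\frac{W_0W_2}{W_1^2}-1.
\]
By the Cauchy--Schwarz inequality $\omega>0$, so $\psi$ is positive and strictly decreasing.

\begin{lem}\label{l:W}
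The following hold.
\begin{enumerate}
\item For every $b\in\R$, the function $\tau\mapsto\tau/\psi(b\tau)$ is strictly increasing on $(0,\infty)$.
\item The function $\omega$ is non-increasing.
\item $(\omega W_1)'>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The substitution $x=\tau\rho$ shows that $\tau/\psi(b\tau)$ is the mean of the probability density on $(0,\infty)$ proportional to $x^m\exp(bx-x^2/(2\tau^2))$. For $\tau<\tau'$, the ratio of the density at $\tau'$ to the density at $\tau$ is strictly increasing in $x$. This proves the first item.

For the second, let $q_s$ be the probability density on $(0,\infty)$ proportional to
\[
x^m\exp\left(\frac{sx}{\psi(s)}-\frac{x^2}{2\psi(s)^2}\right).
\]
The substitution $x=\psi(s)\rho$ shows that $q_s$ has mean $1$ and second moment $1+\omega(s)$. Let $s<s'$. Since $\psi(s')<\psi(s)$, the function $\log(q_{s'}/q_s)$ is a quadratic polynomial with negative leading coefficient. It is positive somewhere, because both densities have mass $1$, and so it has two real roots $x_1,x_2$. Hence $(x-x_1)(x-x_2)(q_{s'}-q_s)\leq0$ on $(0,\infty)$. Integrating, and using that the masses and the means agree, we get $\omega(s')\leq\omega(s)$.

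Finally, $\omega W_1=W_0\cdot(W_2/W_1)-W_1$. Therefore
\[
(\omega W_1)'=W_0\left(\frac{W_2}{W_1}\right)'=W_0\,\frac{W_1W_3-W_2^2}{W_1^2}>0,
\]
again by the Cauchy--Schwarz inequality.
\end{proof}

The second lemma concerns the mean height of a spherical cap. Let $\xi$ be the first coordinate of a uniform random point of $\s^{m-1}$. For $m=1$ this is a random sign.

\begin{lem}\label{l:cap}
For $\rho>0$ and $l<\rho$, let $T(\rho,l)=\E[\rho\xi\mid\rho\xi>l]$. Then $T$ is non-negative and non-decreasing in each variable.
\end{lem}

\begin{proof}
Monotonicity in $l$ is clear, and it gives $T\geq\E[\rho\xi]=0$. We turn to monotonicity in $\rho$. If $l\leq0$, then $T(\rho,l)=\rho\,T(1,l/\rho)$ is a product of two non-negative, non-decreasing functions of $\rho$. If $l>0$ and $m=1$, then $T(\rho,l)=\rho$. If $l>0$ and $m\geq2$, write $l=\rho\cos\alpha$, so that $\alpha\in(0,\frac\pi2)$ increases with $\rho$. The substitution $\sin\beta=v\sin\alpha$ gives
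\[
\frac{l}{T(\rho,l)}=\frac{\cos\alpha\int_0^\alpha\sin^{m-2}\beta\,d\beta}{\int_0^\alpha\cos\beta\,\sin^{m-2}\beta\,d\beta}
=(m-1)\int_0^1\frac{v^{m-2}\,dv}{\sqrt{1+(1-v^2)\tan^2\alpha}},
\]
which decreases with $\alpha$.
\end{proof}

\section{Results for sections in higher dimensions}\label{sec:higher}

We begin with the general inequality.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Let $X$ have law $\frac1t\mu|_K$, and let $(R,Y)=\pi(X)$. This random vector lies almost surely in the open convex set $U$, so its mean $\pi(g)$ lies in $U$. Put $f(y)=\mu_y(K_y)$ and $\bar F(r)=\int_0^rF$.

The law of $Y$ is $\frac1tf\,d\bar\mu$. Given $Y=y$, the variable $R$ has the continuous distribution function $M(\cdot,y)/f(y)$, so $M(R,y)$ is uniform on $(0,f(y))$. Consequently $F(M(R,Y))$ is integrable, and Jensen's inequality for $F\circ M$ gives
\begin{equation}\label{eq:jensen}
F(M(\pi(g)))\geq\E\,F(M(R,Y))=\frac1t\int_{V^\perp}\bar F(f(y))\,d\bar\mu(y).
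\end{equation}
Equality holds here exactly when $F\circ M$ agrees almost surely at $(R,Y)$ with an affine function. Next, $\bar F$ is strictly convex on $[0,1]$ and $\int f\,d\bar\mu=t$. Hence the right-hand side of \eqref{eq:jensen} is at least $\bar F(t)/t$, with equality exactly when $f=t$ almost everywhere.
\end{proof}

\begin{rem}\label{r:product}
Suppose that $\mu_y=\nu$ does not depend on $y$, and that $F\circ\nu$ is concave under Minkowski combinations of convex sets. Let $K$ be open, convex and contained in $\operatorname{int}(\operatorname{supp}\nu)+V^\perp$. Then the hypothesis on $M$ holds with $U=\pi(K)$, whatever $\bar\mu$ is. Indeed, if $x=v+y\in K$, then $K_y$ is a neighborhood of $v$, so $0<M(\pi(x))<f(y)\leq1$. Moreover, the sets $K_{r,y}=\{v\in K_y:\langle v,u\rangle\leq r\}$ satisfy
\[
(1-\lambda)K_{r,y}+\lambda K_{r',y'}\subset K_{(1-\lambda)r+\lambda r',\,(1-\lambda)y+\lambda y'},
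\]
so $F\circ M$ is concave on $U$.
\end{rem}

We now specialize to $\gamma_n$ and identify $V^\perp$ with $\R^m$. The barycenter of a convex set $K$ of positive measure lies in its interior. Passing to the interior therefore changes none of the quantities in Theorems~\ref{t:free} and~\ref{t:main}, and we may assume that $K$ is open. By \eqref{eq:ehrhard} and Remark~\ref{r:product}, Theorem~\ref{t:general} applies with $U=\pi(K)$, $F=\Phi^{-1}$ and $\bar F=-I_\gamma$.

If $\gamma_V(K_y)=1$ for some $y$, then $K_y=V$ by convexity, and hence $K+V=K$. In that case $\langle g,u\rangle=0$, and
\begin{equation}\label{eq:cylinder}
\gamma_E(K\cap E)=1,\qquad\gamma_E(K\cap E\cap H^-)=\tfrac12.
\end{equation}
In every other case $h(y)=\Phi^{-1}(\gamma_V(K_y))$ is a finite concave function on $PK$, by \eqref{eq:ehrhard}. The Ehrhard symmetral
\[
K^*=\{(r,y)\in\R\times\R^m:y\in PK,\ r<h(y)\}
\]
is then open and convex. By Fubini's theorem it has measure $t$ and barycenter $(p,y_0)$, where
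\[
y_0=Pg,\qquad p=-\frac1t\int_{PK}\phi(h(y))\,d\gamma_m(y).
\]

\begin{prop}\label{p:reduction}
Let $K$ be open and convex, with $t=\gamma_n(K)\in(0,1)$ and $\gamma_E(K\cap E)<1$. Then $\gamma_E(K\cap E)=\Phi(h(y_0))\geq t$, and
\begin{equation}\label{eq:reduction}
\gamma_E(K\cap E\cap H^-)\geq\Phi(p).
\end{equation}
Equality holds in \eqref{eq:reduction} if and only if $K=\pi^{-1}(K^*)$.
\end{prop}

\begin{proof}
The function $f(y)=\gamma_V(K_y)$ is log-concave, and $y_0$ is the mean of $\frac1tf\,d\gamma_m$. A standard double use of Jensen's inequality gives
\[
\log f(y_0)\geq\frac1t\int f\log f\,d\gamma_m\geq\log t,
\]
which is the first claim. Inequality \eqref{eq:reduction} is \eqref{eq:jensen}. If $K=\pi^{-1}(K^*)$, then $\Phi^{-1}(M(r,y))=r$ on $U$, and there is equality.

Conversely, assume equality. The law of $(R,Y)$ has full support in $U$, so the continuous function $\Phi^{-1}\circ M$ is affine on $U$. Fix $y\in PK$ and let $D=\{\langle v,u\rangle:v\in K_y\}$, an open interval. On $D$ we have $M(r,y)=\Phi(\alpha r+\beta)$ for some $\alpha>0$ and $\beta\in\R$. Since $M(r,y)\to0$ at the left end of $D$, that end is $-\infty$. Let $q(r)$ be the $(k-1)$-dimensional Gaussian measure of the slice of $K_y$ at height $r\in D$, with $q=1$ if $k=1$. Differentiating in $r$, we get
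\[
q(r)=\frac{\alpha\,\phi(\alpha r+\beta)}{\phi(r)},\qquad r\in D.
\]
It suffices to show that $q\equiv1$, since then $K_y=\{v\in V:\langle v,u\rangle<h(y)\}$.

Suppose not. As in the discussion before \eqref{eq:cylinder}, we then have $0<q<1$ on all of $D$, and $\zeta=\Phi^{-1}\circ q$ is concave by \eqref{eq:ehrhard}. Since $q$ is bounded near $-\infty$, we must have $\alpha\geq1$.

If $\alpha=1$, then $\log q$ is affine with positive slope. As $\log\Phi$ is increasing and strictly concave, $\zeta$ is strictly convex, a contradiction.

If $\alpha>1$, then $q=C\,\phi\circ L$, where $C>0$ and $L$ is affine and increasing. Recall that $\Phi(x)\sim\phi(x)/|x|$ as $x\to-\infty$. So for each $\varepsilon>0$ we have $\Phi\circ L<q<\Phi\circ(L+\varepsilon)$ near $-\infty$. Thus the concave function $\zeta-L$ is positive near $-\infty$ and tends to $0$ there. This is impossible, because a concave function with a finite limit at $-\infty$ is non-increasing.
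\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
The inequality is Theorem~\ref{t:general} with $F=\Phi^{-1}$. If there is equality, then $\gamma_V(K_y)=t$ for almost every $y$. This excludes the case \eqref{eq:cylinder} and forces $h\equiv\Phi^{-1}(t)$ on $\R^m$, so that $p=-I_\gamma(t)/t$. Proposition~\ref{p:reduction} then shows that $K=\{x:\langle x,u\rangle<\Phi^{-1}(t)\}$. The barycenter of this half-space is $-\frac{I_\gamma(t)}tu$, so it does give equality.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{sec:main}

Throughout this section $m\geq1$. In view of Proposition~\ref{p:reduction}, we must bound the barycenter of $K^*$ from below, knowing that the point $(h(y_0),y_0)$ directly above it lies in the closure of $K^*$. With no such constraint, it is classical that half-spaces are extremal (see \cite{GHS22} for general measures). With the constraint we prove the following.

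\begin{prop}\label{p:cone}
Let $A\subset\R\times\R^m$ be a closed convex set with $\gamma_{m+1}(A)=t\in(0,1)$ and Gaussian barycenter $(p,y_0)$. Suppose that $(b,y_0)\in A$ for some $b>\Phi^{-1}(t)$. Then
\[
p\geq p_m(t,b),
\]
with equality if and only if $A=C_{b,\sigma_m(t,b)}$.
\end{prop}

\subsection{A dual bound}\label{ss:dual}

After an orthogonal transformation of $\R^m$, we may assume that $y_0=\eta e_1$ with $\eta\geq0$. We use coordinates $z=(z_0,z_1,\dots,z_m)$ centered at the point $(b,y_0)$, namely
\[
r=b-z_0,\qquad y=y_0+(z_1,\dots,z_m).
\]
For $\lambda\in\R$, define the linear forms
\[
s(z)=bz_0-\eta z_1,\qquad\ell(z)=z_0+\lambda z_1.
\]
In these coordinates the Gaussian density is $\kappa\,e^{-\eta^2/2}e^{s(z)-|z|^2/2}$, where $\kappa=(2\pi)^{-(m+1)/2}e^{-b^2/2}$. Let
\[
\sigma=\sigma_m(t,b)>0,\qquad\tau=\frac{\sigma}{\sqrt{1+\sigma^2}},\qquad\delta=\frac{\tau}{\psi(b\tau)}>0,
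\]
and put
\begin{align*}
\Psi(s,\ell)&=\ell\,W_1(s)-\delta\,W_0(s)=W_1(s)\big(\ell-\delta\psi(s)\big),\\
J(\eta,\lambda)&=\kappa\,e^{-\eta^2/2}\int_{\s^m}\Psi\big(s(\theta),\ell(\theta)\big)_+\,d\theta.
\end{align*}

\begin{lem}\label{l:dual}
For every $\lambda\in\R$,
\begin{equation}\label{eq:dual}
t(b-p-\delta)\leq J(\eta,\lambda).
\end{equation}
Moreover,
\begin{equation}\label{eq:J00}
J(0,0)=t\big(b-p_m(t,b)-\delta\big)>0.
\end{equation}
If $\eta=0$ and equality holds in \eqref{eq:dual} for $\lambda=0$, then $A=C_{b,\sigma}$.
\end{lem}

\begin{proof}
The Gaussian means of $z_0$ and $z_1$ over $A$ are $b-p$ and $0$. Let $\rho_A(\theta)\in[0,\infty]$ be the radial function of $A$ about the point $z=0$, which belongs to $A$. In polar coordinates,
\begin{align*}
t(b-p-\delta)&=\int_A(\ell(z)-\delta)\,d\gamma_{m+1}\\
&=\kappa\,e^{-\eta^2/2}\int_{\s^m}\int_0^{\rho_A(\theta)}\big(\rho\,\ell(\theta)-\delta\big)\rho^me^{\rho s(\theta)-\rho^2/2}\,d\rho\,d\theta.
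\end{align*}
The inner integrand is negative for small $\rho>0$ and changes sign at most once. The inner integral equals $0$ if $\rho_A(\theta)=0$, and $\Psi(s(\theta),\ell(\theta))$ if $\rho_A(\theta)=\infty$. For $0<\rho_A(\theta)<\infty$ it is therefore strictly smaller than the larger of these two values. This proves \eqref{eq:dual}.

Now let $\eta=\lambda=0$. By Lemma~\ref{l:W}(1) and the choice of $\delta$, the sign of $\Psi(b\theta_0,\theta_0)$ is that of $\theta_0-\tau$. So equality holds in \eqref{eq:dual} if and only if $\rho_A=\infty$ almost everywhere on $\{\theta_0>\tau\}$ and $\rho_A=0$ almost everywhere on $\{\theta_0<\tau\}$. For a closed convex set this means that $A=\{z:z_0\geq\tau|z|\}$, which is the cone $C_{b,\sigma}$. Taking $A=C_{b,\sigma}$ gives \eqref{eq:J00}.
\end{proof}

\subsection{Monotonicity in the distance to the origin}

We keep $b$ and $\delta$ fixed and regard $J$ as a function of $(\eta,\lambda)\in[0,\infty)\times\R$. Inside integrals, $\Psi$ and its partial derivatives are evaluated at $(s,\ell)$, and $W_j$ and $\omega$ at $s$. Let
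\[
\Omega=\{\theta\in\s^m:\ell(\theta)>\delta\psi(s(\theta))\},\qquad\widehat\Omega=\{z\in B_2^{m+1}:\ell(z)>\delta\psi(s(z))\}
\]
be the parts of the unit sphere and of the unit ball on which $\Psi>0$.

The function $\theta\mapsto\Psi(s(\theta),\ell(\theta))$ is real analytic on the connected manifold $\s^m$, and it is negative where $\ell=0$. Its zero set therefore has measure zero, and dominated convergence gives
\begin{align}
\partial_\lambda J&=\kappa\,e^{-\eta^2/2}\int_\Omega\theta_1W_1\,d\theta,\label{eq:dlambda}\\
\partial_\eta J&=-\kappa\,e^{-\eta^2/2}\int_\Omega\big(\eta\Psi+\theta_1\Psi_s\big)\,d\theta.\label{eq:deta}
\end{align}
The next lemma rewrites the second derivative in a form whose sign can be decided.

\begin{lem}\label{l:identity}
For all $\eta$ and $\lambda$,
\[
\int_\Omega\big(\eta\Psi+\theta_1\Psi_s\big)\,d\theta=\delta\int_\Omega\theta_1\,\omega W_1\,d\theta+\int_{\widehat\Omega}\big(\lambda W_2+\eta\delta\,(\omega W_1)'\big)\,dz.
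\]
\end{lem}

\begin{proof}
By \eqref{eq:recursion},
\begin{align*}
\operatorname{div}(z\Psi)&=(m+1)\Psi+s\Psi_s+\ell\Psi_\ell\\
&=\ell\big((m+2)W_1+sW_2\big)-\delta\big((m+1)W_0+sW_1\big)=\ell W_3-\delta W_2=\Psi_{ss}.
\end{align*}
The divergence theorem on the unit ball, applied to the Lipschitz field $z\Psi_+$, yields
\begin{equation}\label{eq:div1}
\int_\Omega\Psi\,d\theta=\int_{\widehat\Omega}\Psi_{ss}\,dz.
\end{equation}
Next, let $\Theta=W_2(s)(\ell-\delta\psi(s))$. This function has the same sign as $\Psi$, and $\Psi_s=\Theta+\delta\,\omega W_1$. Applying the divergence theorem to the field with $z_1$-component $\Theta_+$ and all other components zero, we obtain
\begin{equation}\label{eq:div2}
\int_\Omega\theta_1\Theta\,d\theta=\int_{\widehat\Omega}\big(\lambda\Theta_\ell-\eta\Theta_s\big)\,dz=\int_{\widehat\Omega}\big(\lambda W_2-\eta\Psi_{ss}+\eta\delta\,(\omega W_1)'\big)\,dz.
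\end{equation}
Multiply \eqref{eq:div1} by $\eta$ and add \eqref{eq:div2}. The terms with $\Psi_{ss}$ cancel, and adding $\delta\int_\Omega\theta_1\omega W_1\,d\theta$ to both sides gives the claim.
\end{proof}

\begin{lem}\label{l:signs}
Suppose that $\eta>0$, that $\Omega\neq\emptyset$, and that
\begin{equation}\label{eq:balance}
\int_\Omega\theta_1W_1\,d\theta=0.
\end{equation}
Then $\lambda>0$ and $\int_\Omega\theta_1\,\omega W_1\,d\theta\geq0$.
\end{lem}

\begin{proof}
Assume that $\lambda\leq0$. Take $\theta\in\Omega$ with $\theta_1>0$, and let $\bar\theta$ be obtained by changing the sign of $\theta_1$. Then $\ell(\bar\theta)\geq\ell(\theta)$ and $s(\bar\theta)>s(\theta)$. Since $\psi$ is decreasing and $W_1$ is strictly increasing, we have $\bar\theta\in\Omega$ and $W_1(s(\bar\theta))>W_1(s(\theta))$. As $\Omega$ is open and non-empty, the integral in \eqref{eq:balance} is negative, a contradiction. So $\lambda>0$.

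For the second claim, we show that the mean of $\theta_1$ on the level sets of $s$ in $\Omega$ changes sign at most once, from positive to negative. Let $d=\sqrt{b^2+\eta^2}$ and
\[
n_1=\frac1d(b,-\eta,0,\dots,0),\qquad n_2=\pm\frac1d(\eta,b,0,\dots,0),
\]
with the sign chosen so that $\ell(n_2)\geq0$. Put $w=\langle\theta,n_1\rangle$ and $x=\langle\theta,n_2\rangle$. Then
\[
s(\theta)=d\cdot w,\qquad\ell(\theta)=\ell(n_1)\,w+\ell(n_2)\,x,\qquad\theta_1=-c\,w+c'x,
\]
where $c=\eta/d>0$ and $c'\in\R$. On the parallel of $\s^m$ with a given value of $w$, the variable $x$ is distributed as $\sqrt{1-w^2}\,\xi$, with $\xi$ as in Lemma~\ref{l:cap}. Let $\mathcal W$ be the set of $w\in(-1,1)\setminus\{0\}$ whose parallel meets $\Omega$. For $w\in\mathcal W$, let $\bar x(w)$ be the mean of $x$ over that intersection.

We claim that $\bar x\geq0$, and that $\bar x(w)/|w|$ is a non-increasing function of $|w|$ on each of the sets $\mathcal W\cap(0,1)$ and $\mathcal W\cap(-1,0)$. If $\ell(n_2)=0$, then $\Omega$ is a union of parallels and $\bar x=0$. Otherwise $\Omega=\{x>l(w)\}$, where
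\[
l(w)=\frac{\delta\,\psi(d\cdot w)-\ell(n_1)\,w}{\ell(n_2)},
\]
and hence
\[
\frac{\bar x(w)}{|w|}=T\left(\frac{\sqrt{1-w^2}}{|w|},\frac{l(w)}{|w|}\right).
\]
On each side of $0$, both arguments of $T$ decrease with $|w|$. For the second argument this is Lemma~\ref{l:W}(1), with $\pm d$ in place of $b$. The claim now follows from Lemma~\ref{l:cap}.

The mean of $\theta_1$ over the intersection of $\Omega$ with the parallel at $w\in\mathcal W$ is $\vartheta(w)=-cw+c'\bar x(w)$. There are two cases.
\begin{itemize}
\item If $c'\geq0$, then $\vartheta>0$ for $w<0$, while for $w>0$ the function $\vartheta(w)/w=-c+c'\bar x(w)/w$ is non-increasing in $w$.
\item If $c'<0$, then $\vartheta<0$ for $w>0$, while for $w<0$ the function $\vartheta(w)/|w|=c+c'\bar x(w)/|w|$ is non-increasing in $w$.
\end{itemize}
In both cases there is $w_0\in[-1,1]$ such that $(w_0-w)\vartheta(w)\geq0$ on $\mathcal W$. By Lemma~\ref{l:W}(2), we then have $\big(\omega(d\cdot w)-\omega(d\cdot w_0)\big)\vartheta(w)\geq0$ on $\mathcal W$. Using \eqref{eq:balance} and integrating first over the parallels, on which $s$ is constant, we conclude that
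\[
\int_\Omega\theta_1\,\omega W_1\,d\theta=\int_\Omega\theta_1\big(\omega(s)-\omega(d\cdot w_0)\big)W_1(s)\,d\theta\geq0.\qedhere
\]
\end{proof}

\begin{lem}\label{l:monotone}
For every $\eta>0$ there is $\lambda\in\R$ such that $J(\eta,\lambda)<J(0,0)$.
\end{lem}

\begin{proof}
The function $J$ is continuous, and $J(\eta,\lambda)\to\infty$ as $|\lambda|\to\infty$, locally uniformly in $\eta$. Hence
\[
J_*(\eta)=\min_{\lambda\in\R}J(\eta,\lambda)
\]
is well defined, non-negative and continuous on $[0,\infty)$.

Fix $\eta>0$ and a minimizing $\lambda$. If $J_*(\eta)=0$, then $\Omega$ is empty and $\partial_\eta J(\eta,\lambda)=0$. If $J_*(\eta)>0$, then $\Omega$ is non-empty and $\widehat\Omega$ has positive volume, and \eqref{eq:balance} holds by \eqref{eq:dlambda}. In this case Lemma~\ref{l:signs} and Lemma~\ref{l:W}(3) show that the right-hand side in Lemma~\ref{l:identity} is strictly positive. So $\partial_\eta J(\eta,\lambda)<0$ by \eqref{eq:deta}. In either case,
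\[
\limsup_{\varepsilon\downarrow0}\frac{J_*(\eta+\varepsilon)-J_*(\eta)}{\varepsilon}\leq\partial_\eta J(\eta,\lambda)\leq0,
\]
and the last inequality is strict when $J_*(\eta)>0$.

A continuous function with non-positive upper right derivative is non-increasing. Thus $J_*$ is non-increasing on $[0,\infty)$, and it is strictly decreasing as long as it is positive. Since $J_*(0)\leq J(0,0)$ and $J(0,0)>0$, we get $J_*(\eta)<J(0,0)$ for all $\eta>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cone}]
If $\eta>0$, use \eqref{eq:dual} with the $\lambda$ given by Lemma~\ref{l:monotone}. By \eqref{eq:J00},
\[
t(b-p-\delta)<t\big(b-p_m(t,b)-\delta\big),
\]
so $p>p_m(t,b)$. If $\eta=0$, use \eqref{eq:dual} with $\lambda=0$. It gives $p\geq p_m(t,b)$, and by Lemma~\ref{l:dual} equality forces $A=C_{b,\sigma}$. The cone itself gives equality by the definition of $p_m$.
\end{proof}

\subsection{The inequalities and their equality characterization}

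We first check that the constant is attained.

\begin{lem}\label{l:attained}
The minimum in \eqref{eq:c} is attained, every minimizer satisfies $b>\Phi^{-1}(t)$, and $c_m(t)<c_0(t)\leq\frac12$.
\end{lem}

\begin{proof}
Applying Theorem~\ref{t:free} with $E=\R^n$ to $u$ and to $-u$ shows that $c_0(t)\leq\frac12$. Let $a=\Phi^{-1}(t)$, and write $\sigma(b)$, $p(b)$ and $Q(b)=\Phi(p(b))/\Phi(b)$, suppressing $m$ and $t$. By the implicit function theorem these are $C^1$ functions on $[a,\infty)$. We have $\sigma(a)=0$ and $Q(a)=c_0(t)$. Differentiating \eqref{eq:sigma} and \eqref{eq:p} at $b=a$ gives
\[
\sigma'(a)\,\E|Z|=1,\qquad p'(a)=-\frac{\phi'(a)}{t}\big(1-\sigma'(a)\,\E|Z|\big)=0.
\]
Hence $Q'(a)<0$. As $b\to\infty$, \eqref{eq:sigma} forces $\sigma(b)\to\infty$. Since $|Z|$ has a bounded density, $|p(b)|=O(1/\sigma(b))\to0$, and so $Q(b)\to\frac12\geq Q(a)$. The lemma follows.
\end{proof}

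\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $K$ is open. Suppose that $\gamma_E(K\cap E)=\Phi(b)<1$. By Proposition~\ref{p:reduction}, $b=h(y_0)\geq\Phi^{-1}(t)$.

If $b=\Phi^{-1}(t)$, then $\sigma_m(t,b)=0$ and $p_m(t,b)=-I_\gamma(t)/t$, so the first item is Theorem~\ref{t:free}. If $b>\Phi^{-1}(t)$, apply Proposition~\ref{p:cone} to the closure $A$ of $K^*$, which contains $(b,y_0)$. Together with \eqref{eq:reduction}, this gives
\[
\gamma_E(K\cap E\cap H^-)\geq\Phi(p)\geq\Phi(p_m(t,b)).
\]
Both inequalities are equalities if and only if $K=\pi^{-1}(K^*)$ and $A=C_{b,\sigma_m(t,b)}$. This says exactly that the closure of $K$ is the set \eqref{eq:extremal}. Note that, for every $b\geq\Phi^{-1}(t)$, that set has measure $t$ and barycenter $p_m(t,b)u$, and its section by $E=V$ has measure $\Phi(b)$. So the equality case does occur.

When $\gamma_E(K\cap E)<1$, the second item follows from the first after dividing by $\Phi(b)$. When $\gamma_E(K\cap E)=1$, the ratio equals $\frac12$ by \eqref{eq:cylinder}, and this exceeds $c_m(t)$ by Lemma~\ref{l:attained}.
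\end{proof}

\begin{rem}
Applying \eqref{eq:profile} to both $u$ and $-u$ gives
\[
\Phi(p_m(t,b))\leq\gamma_E(K\cap E\cap H^-)\leq\Phi(b)-\Phi(p_m(t,b)).
\]
If $k\geq2$, every value in this interval occurs: keep the set \eqref{eq:extremal} fixed and rotate the normal of $H^-$ inside $V$ from $u$ to $-u$. So for $k\geq2$, Theorem~\ref{t:main} and \eqref{eq:cylinder} describe all possible values of the triple $\big(\gamma_n(K),\,\gamma_E(K\cap E),\,\gamma_E(K\cap E\cap H^-)\big)$.
\end{rem}

\section{The sharp constants}\label{sec:constants}

We will use a formula for the barycenter of a cone. Let $\sigma=\sigma_m(t,b)$ and $\tau=\sigma/\sqrt{1+\sigma^2}$. The polar coordinates of Section~\ref{ss:dual} give
\begin{equation}\label{eq:depth}
b-p_m(t,b)=\left(\int_{\{\theta_0\geq\tau\}}\frac{\theta_0}{\psi(b\theta_0)}\,W_0(b\theta_0)\,d\theta\right)\Bigg/\left(\int_{\{\theta_0\geq\tau\}}W_0(b\theta_0)\,d\theta\right).
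\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:constants}]
Let $b$ attain the minimum in \eqref{eq:c}, and write $\sigma=\sigma_m(t,b)>0$ and $p=p_m(t,b)$.

\emph{The lower bounds.} Theorem~\ref{t:free}, applied to $C_{b,\sigma}$ and its axis, gives $\Phi(p)\geq\Phi(-I_\gamma(t)/t)$. Since $\Phi(b)<1$, we get $c_m(t)>\Phi(-I_\gamma(t)/t)$.

Next, let $(R,Y)$ have the Gaussian law conditioned on $C_{b,\sigma}$, and let $f(y)=\Phi(b-\sigma|y|)$. The variable $\Phi(R)/f(Y)$ is uniform on $(0,1)$. Hence, by the concavity of $\log\Phi$,
\[
\log\Phi(p)\geq\E\log\Phi(R)=\E\log f(Y)-1.
\]
Since $\log f$ is concave, $\log f(0)-\log f(y)\leq-\langle y,\nabla f(y)\rangle/f(y)$ for $y\neq0$. Gaussian integration by parts then gives
\[
\log\Phi(b)-\E\log f(Y)\leq-\frac1t\int_{\R^m}\langle y,\nabla f\rangle\,d\gamma_m=m-\E|Y|^2<m.
\]
Combining the two displays, we obtain $c_m(t)>e^{-(m+1)}$.

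\emph{Monotonicity in $m$.} Lemma~\ref{l:attained} gives $c_1(t)<c_0(t)$. For $m\geq1$, take $K=C_{b,\sigma}\times\R\subset\R^{m+2}$, and let $E$ be the axis of $C_{b,\sigma}$, which has codimension $m+1$. The ratio in \eqref{eq:main} equals $c_m(t)$. Since $K$ contains a line, it is not a circular cone of positive slope in $\R^{m+2}$. The equality characterization in Theorem~\ref{t:main} therefore gives $c_{m+1}(t)<c_m(t)$.

\emph{Monotonicity in $t$.} Let $t'<t$ and keep the same $b$. Then $\sigma_m(t',b)>\sigma$, so $\tau$ increases. By Lemma~\ref{l:W}(1), the average in \eqref{eq:depth} strictly increases with $\tau$. Thus $p_m(t',b)<p$, and $c_m(t')<c_m(t)$.

\emph{The limits in $t$.} The limit at $t=1$ follows from $\Phi(-I_\gamma(t)/t)<c_m(t)<\frac12$. For the limit at $t=0$, consider the cones $C_{-B,1}$ as $B\to\infty$. Their measures $t_B$ tend to $0$. As $s\to-\infty$ we have $W_j(s)\sim(m+j)!\,|s|^{-(m+j+1)}$, and so $|s|/\psi(s)\to m+1$. By \eqref{eq:depth} with $\tau=1/\sqrt2$,
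\[
p_m(t_B,-B)=-B-\frac{m+1+o(1)}{B}.
\]
It follows that $\Phi(p_m(t_B,-B))/\Phi(-B)\to e^{-(m+1)}$. Together with \eqref{eq:bounds} and the monotonicity in $t$, this proves that $c_m(t)\to e^{-(m+1)}$.

\emph{The limit in $m$.} Fix $t$, and choose $b_m$ so that the cone with slope $\varepsilon_m=m^{-1/4}$ and apex $(b_m,0)$ in $\R^{m+1}$ has measure $t$. Since $\operatorname{Var}|Z|\leq1$, we have $\varepsilon_m(|Z|-\E|Z|)\to0$ in probability. Then \eqref{eq:sigma} forces $b_m-\varepsilon_m\E|Z|\to\Phi^{-1}(t)$. Because $\E|Z|\sim\sqrt m$, this implies $b_m\to\infty$, while \eqref{eq:p} gives $p_m(t,b_m)\to-I_\gamma(t)/t$. Hence $\limsup_{m\to\infty}c_m(t)\leq\Phi(-I_\gamma(t)/t)$, and the reverse inequality is part of \eqref{eq:bounds}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B03} C. Borell, \emph{The Ehrhard inequality}, C. R. Math. Acad. Sci. Paris 337 (2003), 663--666.

\bibitem{BOS26} V.-E. Brunel, S. Ohta and J. Serres, \emph{A generalization of Gr\"unbaum's inequality in RCD$(0,N)$-spaces}, J. Funct. Anal. 290 (2026), 111210.

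\bibitem{E83} A. Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. 53 (1983), 281--301.

\bibitem{FGR26} M. Fradelizi, L. Gavalakis and M. Rapaport, \emph{Entropic analogues of Gr\"unbaum's inequality}, arXiv:2607.23269.

\bibitem{FLLMT} M. Fradelizi, D. Langharst, J. Liu, F. Mar\'in Sola and S. Tang, \emph{Gr\"unbaum's inequality for Gaussian and convex probability measures}, arXiv:2507.06759.

\bibitem{FMY17} M. Fradelizi, M. Meyer and V. Yaskin, \emph{On the volume of sections of a convex body by cones}, Proc. Amer. Math. Soc. 145 (2017), 3153--3164.

\bibitem{GHS22} S. Gilboa, P. Haim-Kislev and B. Slomka, \emph{Isobarycentric inequalities}, arXiv:2202.07527.

\bibitem{G60} B. Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. 10 (1960), 1257--1261.

\bibitem{HTW26} Y. Huang, S. Tang and S. Wang, \emph{From Cauchy to Gaussian: sharp lower deviations and Ehrhard-type inequality}, arXiv:2610.14880.

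\bibitem{MNRY18} M. Meyer, F. Nazarov, D. Ryabogin and V. Yaskin, \emph{Gr\"unbaum-type inequality for log-concave functions}, Bull. Lond. Math. Soc. 50 (2018), 745--752.

\bibitem{MRTY26} S. Myroshnychenko, D. Ryabogin, K. Tatarko and V. Yaskin, \emph{The spherical Gr\"unbaum inequality}, arXiv:2607.16924.

\bibitem{MSZ18} S. Myroshnychenko, M. Stephen and N. Zhang, \emph{Gr\"unbaum's inequality for sections}, J. Funct. Anal. 275 (2018), 2516--2537.

\bibitem{PV18} G. Paouris and P. Valettas, \emph{A Gaussian small deviation inequality for convex functions}, Ann. Probab. 46 (2018), 1441--1454.

\bibitem{SZ17} M. Stephen and N. Zhang, \emph{Gr\"unbaum's inequality for projections}, J. Funct. Anal. 272 (2017), 2628--2640.

\end{thebibliography}

\end{document}
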